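\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\lay}{lay}
\DeclareMathOperator{\bfs}{bfs}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\WR}{WReach}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Shallow minors and iterated layerings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parameter $\lay_\ell$ counts the rounds needed to take a graph apart when, in each round and in each component, one either deletes a vertex or chooses a layering and passes to its windows of $\ell$ consecutive layers. Illingworth, Karol, Liu, Micek, Mohar, Norin, Steiner, and Wood introduced it and asked which sparse classes have bounded layering parameters for $\ell\geq2$. We prove, for every $\ell$, that $\lay_\ell$ is bounded on a class if and only if the depth-$(\ell-1)$ minors of the class have bounded chromatic number. It follows that these parameters are all bounded exactly on the classes with bounded expansion. We also show that the result has no analogue for BFS layerings: it fails already on a class of $3$-colorable graphs with bounded expansion.
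\end{abstract}

\maketitle

\section{Introduction}

\subsection{Layerings and shallow minors}
A \emph{layering} of a graph is a partition $(V_0,V_1,\dots)$ of its vertices such that each edge lies inside a layer or joins two consecutive layers. Many arguments in graph theory reduce a problem on a graph to the same problem on the \emph{windows} of a layering, that is, on the subgraphs induced by $\ell$ consecutive layers. Baker's approximation schemes for planar graphs~\cite{Baker} are a classical example. When the windows are not yet simple enough, one can layer them again.

Illingworth, Karol, Liu, Micek, Mohar, Norin, Steiner, and Wood~\cite{ITW} turned the depth of this recursion into a graph parameter, denoted by $\lay_\ell$. Components are treated separately. In a connected graph one may delete a vertex, or choose a layering and continue in each of its windows, and both options cost one round. A complete graph costs its number of vertices. If only BFS layerings are allowed, the resulting parameter is denoted by $\bfs_\ell$. Precise definitions are in Section~\ref{sec:prelim}.

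The case $\ell=1$ is well understood: $\lay_1(G)\leq\chi(G)\leq2^{\lay_1(G)}$ for every graph $G$~\cite{ITW}. For wider windows a small chromatic number is no longer enough, and Illingworth et al.~\cite[Section~1.2]{ITW} ask which sparse classes have bounded layering parameters for $\ell\geq2$. Our main theorem answers this question for $\lay_\ell$, for each $\ell$ separately. A \emph{depth-$r$ minor} of a graph is obtained from one of its subgraphs by contracting disjoint connected subgraphs of radius at most $r$.

\begin{theorem}\label{thm:main}
Let $\ell\geq1$ be an integer and let $\calC$ be a class of graphs. Then $\lay_\ell$ is bounded on $\calC$ if and only if the depth-$(\ell-1)$ minors of the graphs in $\calC$ have bounded chromatic number.
\end{theorem}

\subsection{Background}
The earlier results on these parameters are due to Illingworth et al.~\cite{ITW}. On the positive side, they showed that $\bfs_\ell$, and hence $\lay_\ell$, is bounded on graphs of bounded treewidth and on graphs excluding a fixed minor, and they gave several extensions of these bounds. On the negative side, they showed that bounded $\lay_2$ forces bounded average degree, and that subdivided complete graphs separate $\lay_\ell$ from $\lay_{\ell+1}$. They also proved that the iterated treewidth and the iterated pathwidth of $G$, which are the main subject of their paper, are at most $\lay_2(G)+1$.

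Two related recursions had been studied before. Dvo\v{r}\'ak's Baker game~\cite{DvoBaker} also combines layerings with vertex deletions, but there the width of the windows may grow from round to round. In the splitter game of Grohe, Kreutzer, and Siebertz~\cite{GKS} one passes to balls instead of windows, and that game characterizes nowhere dense classes.

Chromatic numbers of shallow minors have a history as well. Dvo\v{r}\'ak~\cite{DvoSub} characterized bounded acyclic chromatic number by the chromatic numbers of the graphs that occur with each edge subdivided at most once. Jiang, Ne\v{s}et\v{r}il, and Ossona de Mendez~\cite{JNO} related low tree-depth colorings to chromatic numbers of shallow topological minors.

\subsection{Bounded expansion and nowhere dense classes}
Letting $\ell$ vary, we obtain characterizations of the two central notions in the theory of sparse graphs of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{Sparsity}.

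\begin{corollary}\label{cor:sparse}
Let $\calC$ be a class of graphs.
\begin{enumerate}
\item The class $\calC$ has bounded expansion if and only if $\lay_\ell$ is bounded on $\calC$ for every $\ell\geq1$.
\item Suppose that $\calC$ is closed under taking subgraphs. Then $\calC$ is nowhere dense if and only if, for all $\ell\geq1$ and $\varepsilon>0$, the $n$-vertex graphs $G\in\calC$ satisfy $\lay_\ell(G)=O(n^\varepsilon)$.
\end{enumerate}
\end{corollary}

The freedom to use arbitrary layerings is essential. In Section~\ref{sec:bfs} we construct a class of $3$-colorable graphs with bounded expansion on which $\bfs_\ell$ is unbounded for every $\ell\geq1$. Thus $\bfs_1$ is not bounded by any function of the chromatic number. In contrast, we observe that $\bfs_1\leq t-1$ for graphs with no odd $K_t$-minor. These two facts settle the entries marked as unknown in~\cite[Table~2]{ITW}.

\subsection{Applications}
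Graphs excluding a fixed topological minor, graphs that can be drawn with a bounded number of crossings per edge, and graphs of bounded stack number or queue number all form classes with bounded expansion~\cite{Sparsity,NOW}. Hence every $\lay_\ell$ is bounded on each of them. The bounds are explicit: our proof gives
\begin{equation}\label{eq:wcol}
\lay_\ell(G)\leq\tfrac12\,c(c+3)\qquad\text{for } c=\wcol_{2\ell-1}(G),
\end{equation}
where $\wcol$ denotes the weak coloring number.

For a fixed $\ell$, Theorem~\ref{thm:main} reaches beyond bounded expansion. For instance, $\lay_2$ is bounded exactly when contracting disjoint stars cannot produce a large chromatic number. The chromatic number cannot be replaced by the average degree in such statements. Indeed, replace every edge of $K_n$ and of $K_{n,n}$ by a path of length $2\ell-1$. Both families have dense minors at depth $\ell-1$. The first has unbounded $\lay_\ell$, whereas the second satisfies $\lay_\ell\leq\ell(2\ell+3)$, as we check in Section~\ref{sec:consequences}.

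\subsection{Proof overview}
Write $r=\ell-1$. We work with a coloring and a linear order of the vertices such that, on each path of length at most $2r+1$, the color of the smallest vertex is not repeated. Given these, we layer the graph by the distance to each color class in turn. Every window either misses a color or consists of vertices close to that color. If we reach a connected subgraph in which all vertices are close to all colors, then their $r$-neighborhoods turn out to have the same smallest vertex. Deleting it removes a color, and we apply induction.

Most of the work goes into finding the coloring. The weak coloring number $\wcol_{2r+1}$ would supply one, but it need not be bounded under our hypothesis. We first bound $\wcol_r$, and then go from radius $r$ to radius $2r+1$ using only chromatic numbers. For this we classify short paths by their sequences of colors, called signatures, and show that the paths with a given signature form a depth-$r$ minor. We then classify vertices by the colors they can reach. Classifying paths by signatures, and vertices by the set of signatures that start at them, is a technique of Reidl, S\'anchez Villaamil, and Stavropoulos~\cite{RSS} and of Joret, Micek, and Wiechert~\cite{JMW}. Van den Heuvel, Kierstead, and Quiroz~\cite{HKQ} used a similar record of weakly reachable colors for exact distance graphs.

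Section~\ref{sec:prelim} contains the definitions and the two results on BFS layerings. Theorem~\ref{thm:main} and Corollary~\ref{cor:sparse} are proved in Section~\ref{sec:proof}.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Layerings}
Graphs are finite and simple. The \emph{length} of a path or a walk is its number of edges, and $N^r[v]$ is the set of vertices at distance at most $r$ from $v$.

Fix $\ell\geq1$. The \emph{windows} of a layering $(V_0,V_1,\dots)$ of $G$ are the graphs $G[V_i\cup\dots\cup V_{i+\ell-1}]$ for $i\geq0$. If $G$ is connected and $X\subseteq V(G)$ is non-empty, then the sets $V_i=\{v\mid\dist(v,X)=i\}$ form a layering. It is a \emph{BFS layering} when $X$ is a single vertex, its \emph{root}.

Following~\cite{ITW}, we set $\lay_\ell(G)=|V(G)|$ if $G$ is complete; in particular the graph with no vertices has value $0$. If $G$ is disconnected, then $\lay_\ell(G)$ is the maximum of $\lay_\ell$ over the components of $G$. If $G$ is connected and not complete, then
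\[
\lay_\ell(G)=1+\min\Bigl\{\min_{v\in V(G)}\lay_\ell(G-v),\ \min_{\mathcal L}\max_{W}\lay_\ell(W)\Bigr\},
\]
where $\mathcal L$ ranges over the layerings of $G$ and $W$ over the windows of $\mathcal L$. Layerings that have $G$ itself as a window give a trivial inequality and can be left out of the minimum, so the recursion is well defined. The parameter $\bfs_\ell$ is defined in the same way using only BFS layerings. Its variant $\bfs^*_\ell$ gives complete graphs the value $0$. Both $\lay_\ell(G)$ and $\bfs^*_\ell(G)$ are at most $\bfs_\ell(G)$.

\subsection{Sparse graph classes}
A graph $H$ is a \emph{depth-$r$ minor} of $G$ if there are pairwise disjoint \emph{branch sets} $B_u\subseteq V(G)$, for $u\in V(H)$, with two properties. Each $B_u$ contains a \emph{center} that is at distance at most $r$ in $G[B_u]$ from every vertex of $B_u$, and $G$ has an edge between $B_u$ and $B_v$ whenever $uv\in E(H)$. We write $\chi_r(G)$ for the largest chromatic number of a depth-$r$ minor of $G$. A class has \emph{bounded expansion} if, for every $r$, the depth-$r$ minors of its members have bounded average degree. It is \emph{nowhere dense} if, for every $r$, they have bounded clique number.

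Suppose that $V(G)$ is linearly ordered. We let $\WR_s[v]$ be the set of vertices $u$ for which some path of length at most $s$ from $v$ to $u$ has $u$ as its smallest vertex. Note that $v\in\WR_s[v]$, and that nothing changes if paths are replaced by walks. The \emph{weak coloring number} $\wcol_s(G)$ of Kierstead and Yang~\cite{KY} is the minimum over all orders of $\max_v|\WR_s[v]|$. We use the following known facts, none of which is needed for Theorem~\ref{thm:main}.
\begin{itemize}
\item[(F1)] A class has bounded expansion if and only if $\wcol_s$ is bounded on it for every $s$ (Zhu~\cite{Zhu}).
\item[(F2)] In a nowhere dense class, for all $s$ and $\varepsilon>0$, the $n$-vertex graphs $G$ satisfy $\wcol_s(G)=O(n^\varepsilon)$~\cite{Sparsity}.
\item[(F3)] If a class is closed under taking subgraphs and is not nowhere dense, then there is $p$ such that, for every $m$, it contains a subdivision of $K_m$ in which each edge becomes a path of length at most $p$~\cite{Sparsity}.
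\end{itemize}

An \emph{$r$-fan} at a vertex $v$ of an ordered graph is a set of paths of length at most $r$ that start at $v$, end at vertices smaller than $v$, and are disjoint apart from $v$. The next lemma is standard~\cite{DvoDom,KY}.

\begin{lemma}\label{lem:fans}
Let $a,r\geq1$. If every $r$-fan in an ordered graph has at most $a$ paths, then $|\WR_r[v]|\leq(a^r+1)^r$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $Z(v)$ be the set of vertices smaller than $v$ that are joined to $v$ by a path of length at most $r$ whose internal vertices are larger than $v$. A breadth-first search gives a tree of depth at most $r$, rooted at $v$, in which the elements of $Z(v)$ are the leaves and all other vertices are at least $v$. A vertex of this tree with $j$ children has an $r$-fan with $j$ paths, so $j\leq a$. Hence $|Z(v)|\leq a^r$. On a path witnessing $u\in\WR_r[v]$, each new minimum belongs to $Z(w)$, where $w$ is the previous minimum. So $u$ is reached from $v$ in at most $r$ such steps, and the bound follows.
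\end{proof}

\subsection{BFS layerings}\label{sec:bfs}
We show here that no bound on shallow minors, at any or all depths, that merely guarantees bounded expansion can be enough to bound $\bfs_\ell$.

\begin{proposition}\label{prop:bfs}
There is a class of $3$-colorable graphs with bounded expansion on which $\bfs^*_\ell$ is unbounded for every $\ell\geq1$.
\end{proposition}

\begin{proof}
Fix $M\geq1$. For $n\geq0$ and $1\leq m\leq M$ we define a graph $G_{n,m}$ with a special vertex, its \emph{apex of level $n$}. The graph $G_{0,m}$ is a single vertex. For $n\geq1$, take $m$ disjoint copies of $G_{n-1,M}$ and a new apex, and join the apex to every vertex of these copies by a new path of length $n+1$. These paths are the \emph{spokes of level $n$}. The end of such a spoke other than the new apex is its \emph{foot}. A copy of $G_{n-1,M}$ together with the internal vertices of the spokes leading to it is an \emph{arm}. Let $\calC$ consist of the graphs $G_{M-1,M}$ for all $M\geq1$. Every spoke has an internal vertex, so these graphs are $3$-colorable by induction on the level.

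We first show that $\calC$ has bounded expansion. Order the vertices by listing the apices by decreasing level, and then the internal vertices of spokes by increasing level. Suppose that a path enters a spoke at its foot. Until it meets an apex, it can only continue along the current spoke or enter a spoke of higher level at its foot. If it has length at most $r$, it can therefore meet an apex only by traversing a whole spoke of level less than $r$.

Let $v$ be an internal vertex of a spoke. Apart from its two edges on that spoke, $v$ is incident with one edge for each higher level, on a spoke whose foot is $v$. A path of length at most $r$ that starts along such a spoke of level at least $r$ visits only vertices larger than $v$. So an $r$-fan at $v$ has at most $r+1$ paths. Now let $v$ be the apex of a copy $Q$ of $G_{n,M}$. All vertices smaller than $v$ are apices outside $Q$. On a path of length at most $r$ from $v$, the first apex outside $Q$ is the apex of a copy of some $G_{j,M}$ containing $Q$, with $j<r$. So an $r$-fan at $v$ has at most $r$ paths. By Lemma~\ref{lem:fans} and (F1), the class $\calC$ has bounded expansion.

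Call a subgraph $Q$ of a graph $F$ \emph{closed} if it contains every path of $F$ that has both ends in $Q$. We claim that if $F$ contains a closed copy $Q$ of $G_{n,m}$ and $t\leq\min\{n,m-1\}$, then $\bfs^*_\ell(F)\geq t$. This gives $\bfs^*_\ell(G_{M-1,M})\geq M-1$, as desired.

We use induction on $t$, the case $t=0$ being trivial. Let $t\geq1$. We may assume that $F$ is connected. It is not complete, because $Q$ is induced and not complete. It suffices to show that every deletion, and some window of every BFS layering, leaves a closed copy of $G_{n-1,M}$ or of $G_{n,m-1}$. Let $a$ be the apex of $Q$.

Each of the $m$ copies of $G_{n-1,M}$ is closed in $Q-a$, where only pendant paths are attached to it. Hence it is closed in $F-a$. If $v\neq a$, then removing a suitable arm from $Q$ gives a closed copy of $G_{n,m-1}$ in $F-v$.

Finally, consider the BFS layering with root $\rho$. Since $Q$ is closed, all paths from $\rho$ to $Q$ first meet $Q$ at the same vertex $g$, and stay in $Q$ afterwards. As $m\geq2$, some arm avoids $g$. Let $Q'$ be the copy of $G_{n-1,M}$ in that arm. Every vertex of $Q'$ is at distance exactly $\dist(\rho,a)+n+1$ from $\rho$. The window that begins with this layer contains $Q'$ and is a subgraph of $F-a$. So $Q'$ is closed in it.
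\end{proof}

A graph has an \emph{odd $K_t$-minor} if it contains $t$ disjoint trees whose vertices can be $2$-colored so that each tree is properly colored and every two trees are joined by a monochromatic edge. The usual layering argument for excluded minors carries over to this setting.

\begin{proposition}\label{prop:odd}
If $t\geq2$ and $G$ has no odd $K_t$-minor, then $\bfs_1(G)\leq t-1$.
\end{proposition}

\begin{proof}
For $t=2$ the graph has no edges. Let $t\geq3$. We may assume that $G$ is connected and not complete. Take any BFS layering. By induction it is enough to show that no layer $V_i$ has an odd $K_{t-1}$-minor. Suppose that one does, so $i\geq1$. Among its $t-1$ trees, those with a single vertex all have the same color, and the others contain both colors. Thus some color, say red, occurs in every tree. Color a BFS tree of $G[V_0\cup\dots\cup V_{i-1}]$ properly so that $V_{i-1}$ is red. Every vertex of $V_i$ has a neighbor in $V_{i-1}$, so this tree completes an odd $K_t$-minor, a contradiction.
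\end{proof}

The bound is attained by $K_{t-1}$.

\section{Proof of main theorem}\label{sec:proof}

Throughout this section, $r=\ell-1$. A vertex coloring $\psi$ of $G$ is \emph{$s$-anchored} if $V(G)$ has a linear order such that $\psi(u)\neq\psi(v)$ whenever $u\in\WR_s[v]$ and $u\neq v$. For $s\geq1$ such a coloring is proper, and its restriction to any subgraph is again $s$-anchored. Theorem~\ref{thm:main} is a consequence of the following more detailed statement.

\begin{theorem}\label{thm:three}
There is a function $f$ such that the following hold for every graph $G$ and every $\ell\geq1$, with $r=\ell-1$.
\begin{enumerate}
\item If $G$ has a $(2r+1)$-anchored coloring with $c$ colors, then $\lay_\ell(G)\leq\frac12c(c+3)$.
\item If $\chi_r(G)\leq k$, then $G$ has a $(2r+1)$-anchored coloring with at most $f(k,r)$ colors.
\item If $\lay_\ell(G)\leq t$, then $\chi_r(G)\leq(2\ell)^{(\ell+1)^t}$.
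\end{enumerate}
\end{theorem}

Part (1) is proved in Section~\ref{sec:layer}, part (2) in Sections~\ref{sec:order}--\ref{sec:anchored}, and part (3) in Section~\ref{sec:converse}.

\subsection{From colorings to layerings}\label{sec:layer}
Let $g(c)=\frac12c(c+3)$, so that $g(c)=g(c-1)+c+1$. We prove Theorem~\ref{thm:three}(1) by induction on $c$. For $c=0$ the graph has no vertices. Let $c\geq1$, and let $\psi\colon V(G)\to\{1,\dots,c\}$ be $(2r+1)$-anchored with respect to a fixed order. By induction, every subgraph of $G$ that misses a color has $\lay_\ell$ at most $g(c-1)$.

For $0\leq j\leq c$, let $A_j$ be the set of vertices $v$ such that all the colors $1,\dots,j$ occur in $N^r[v]$. Here neighborhoods are taken in $G$.

\begin{lemma}\label{lem:common}
If $F$ is a non-empty connected subgraph of $G[A_c]$, then there is $x\in V(G)$ such that no vertex of $F$ other than $x$ has color $\psi(x)$.
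\end{lemma}

\begin{proof}
Let $m(v)$ be the smallest vertex of $N^r[v]$. We claim that $m(v)=m(v')$ for every edge $vv'$ of $F$. Suppose that $m(v')<m(v)$. As $v\in A_c$, some $y\in N^r[v]$ has the same color as $m(v')$, and $y\geq m(v)>m(v')$. Walk from $y$ to $v$ along a shortest path, then to $v'$, and then to $m(v')$ along a shortest path. This walk has length at most $2r+1$ and stays in $N^r[v]\cup N^r[v']$, so its smallest vertex is $m(v')$. Hence $m(v')\in\WR_{2r+1}[y]$, which is impossible since $\psi$ is anchored.

So $m$ takes a single value $x$ on $F$. Then $x\in\WR_r[v]$ for all $v\in V(F)$, and the lemma follows.
\end{proof}

We now show, for $j=c,c-1,\dots,0$, that every induced subgraph $F$ of $G[A_j]$ satisfies
\begin{equation}\label{eq:sweep}
\lay_\ell(F)\leq g(c-1)+1+(c-j).
\end{equation}
We may assume that $F$ is connected. We may also assume that $F$ is not complete, since a complete subgraph has at most $c\leq g(c-1)+1$ vertices, and that $F$ uses all $c$ colors.

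If $j=c$, then the vertex $x$ of Lemma~\ref{lem:common} lies in $F$, and $F-x$ misses a color. This gives~\eqref{eq:sweep}. If $j<c$, layer $F$ by the distance in $F$ to its vertices of color $j+1$. The first window consists of vertices at distance at most $\ell-1=r$ from that color, so it is an induced subgraph of $G[A_{j+1}]$. Every other window misses the color $j+1$. Thus all windows have $\lay_\ell$ at most $g(c-1)+(c-j)$, and~\eqref{eq:sweep} follows.

Since $A_0=V(G)$, the case $j=0$ gives $\lay_\ell(G)\leq g(c)$. This proves Theorem~\ref{thm:three}(1).

\subsection{Two lemmas on short paths}\label{sec:order}
We turn to Theorem~\ref{thm:three}(2). For $r=0$ any proper coloring will do. So from here to the end of Section~\ref{sec:anchored}, we assume that $k,r\geq1$ and $\chi_r(G)\leq k$. A quantity is called \emph{bounded} if it is at most some function of $k$ and $r$.

The first lemma is a form of Dvo\v{r}\'ak's result~\cite{DvoSub} that graphs of large average degree contain $1$-subdivisions of graphs of large chromatic number. We include a proof. Let $d=64k^4$.

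\begin{lemma}\label{lem:density}
Suppose that $G$ contains a subdivision of a graph $H$ in which every edge becomes a path of length at most $r$. Then $|E(H)|\leq d\,|V(H)|$.
\end{lemma}

\begin{proof}
Otherwise $H$ has a non-empty bipartite subgraph of minimum degree at least $32k^4$. Let its sides be $A$ and $B$, with $|A|\geq|B|$. Put each vertex of $B$ into a set $B'$ independently with probability $1/(4k^3)$, and let $A'$ be the set of vertices in $A$ with more than $k$ neighbors in $B'$. For a vertex of $A$, the number of neighbors in $B'$ has mean $\mu\geq8k$ and variance at most $\mu$. By Chebyshev's inequality, it is at most $k$ with probability at most $4/\mu\leq1/2$. Hence $|A'|-k^3|B'|$ has expectation at least $|A|/2-|B|/4>0$. Fix an outcome with $|A'|>k^3|B'|$.

For each vertex of $A'$, fix $k+1$ of its neighbors in $B'$ and pick a pair of them, uniformly and independently. Let $J$ be the graph on $B'$ whose edges are the picked pairs. Under a given $k$-coloring of $B'$, each pick is monochromatic with probability at least $1/\binom{k+1}{2}\geq k^{-2}$. So the coloring is proper on $J$ with probability at most $\exp(-|A'|/k^2)<k^{-|B'|}$. Hence some outcome has $\chi(J)>k$.

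For each edge of $J$ keep one vertex of $A'$ that picked it. This gives a subdivision of $J$ in $G$ whose paths have length at most $2r$. Sharing the internal vertices of each path between its two ends shows that $J$ is a depth-$r$ minor of $G$, a contradiction.
\end{proof}

Fans are usually bounded by means of maximal families of disjoint paths, as in Grohe, Kreutzer, Rabinovich, Siebertz, and Stavropoulos~\cite{GKRSS}. We need a version of this argument that only uses paths of length at most $r$.

\begin{lemma}\label{lem:wcol}
The number $\wcol_r(G)$ is bounded.
\end{lemma}

\begin{proof}
Let $a=2(rd)^r$. We claim that every non-empty $S\subseteq V(G)$ contains a vertex $v$ with the following property: any set of paths of length at most $r$ from $v$ to $S\setminus\{v\}$ that are disjoint apart from $v$ has size at most $a$. Given the claim, start with $S=V(G)$, make $v$ the largest vertex of $S$, remove it from $S$, and repeat. In the resulting order every $r$-fan has at most $a$ paths, and Lemma~\ref{lem:fans} applies.

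To prove the claim, let $S_0=S$. For $i=0,\dots,r-1$, consider the paths of length at most $r$ that join two distinct vertices of $S_i$ and have no internal vertex in $S_i$. Let $\calP_i$ be a maximal family of such paths that are internally disjoint and have distinct pairs of ends. Let $H_i$ be the graph on $S_i$ whose edges are these pairs, and let $S_{i+1}$ consist of $S_i$ and all vertices of the paths in $\calP_i$.

By Lemma~\ref{lem:density} we have $|E(H_i)|\leq d|S_i|$, and so $|S_{i+1}|\leq rd|S_i|$. Therefore $H=H_0\cup\dots\cup H_{r-1}$ has at most $(rd)^r|S|$ edges, and some $v\in S$ has at most $a$ neighbors in $H$.

It remains to show that every path $P$ of length at most $r$ from $v$ to $S\setminus\{v\}$ contains one of these neighbors. Let $w_i$ be the first vertex of $P$ after $v$ that lies in $S_i$. If $vw_i\notin E(H_i)$, then by the maximality of $\calP_i$ the subpath from $v$ to $w_i$ has an internal vertex in $S_{i+1}$. In that case $w_{i+1}$ comes strictly before $w_i$. Since $P$ has at most $r$ vertices after $v$, this cannot happen for all $i=0,\dots,r-1$.
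\end{proof}

\subsection{Signatures for tents}\label{sec:tents}
Let $b=\wcol_r(G)$, and fix an order with $|\WR_r[v]|\leq b$ for all $v$. The \emph{cluster} of a vertex $x$ is
\[
C_x=\{v\in V(G)\mid x\in\WR_r[v]\}.
\]
It is the set of vertices at distance at most $r$ from $x$ in the subgraph induced by $x$ and the vertices larger than $x$. If the clusters were disjoint, they would be the branch sets of a depth-$r$ minor. They do overlap, but the aim of this section is to show that they can still be colored with a bounded number of colors.

Define a digraph $D$ on $V(G)$ as follows. For each $x$ and each $v\in C_x\setminus\{x\}$, add an arc from $v$ to one neighbor that is closer to $x$ in $G[C_x]$. Every vertex lies in at most $b$ clusters, so $D$ has out-degrees at most $b$. From every $v\in C_x$ there is a directed path of length at most $r$ to $x$. Give the arcs leaving each vertex distinct \emph{labels} from $\{1,\dots,b\}$.

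A \emph{tent} is a path $x_0x_1\dots x_i\,y_j\dots y_1y_0$ of $G$, with $0\leq i,j\leq r$, such that $x_i\dots x_1x_0$ and $y_j\dots y_1y_0$ are directed paths of $D$. These two paths are its \emph{halves}, and $x_iy_j$ is its \emph{middle edge}.

\begin{lemma}\label{lem:tents}
There is a coloring of $V(G)$ with a bounded number of colors in which the two ends of every tent have different colors.
\end{lemma}

\begin{proof}
Join two vertices if $D$ has a directed path of length at most $r$ from one to the other. The resulting graph has an orientation with out-degrees less than $(b+1)^r$, so it has a proper coloring $\alpha$ with at most $2(b+1)^r$ colors.

For $s=0,\dots,2r+1$ we construct a coloring $\phi_s$, with a bounded number of colors, that distinguishes the ends of every tent of length at most $s$. Let $\phi_0$ be constant. For $s\geq1$ put $\theta(v)=(\alpha(v),\phi_{s-1}(v))$.

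Consider two vertices of a tent of length at most $s$ that are not its two ends. If they lie in the same half, then $\alpha$ distinguishes them. Otherwise they are the ends of a shorter tent, and $\phi_{s-1}$ distinguishes them. Hence:
\begin{itemize}
\item[($*$)] On a tent of length at most $s$, the $\theta$-color of each internal vertex occurs only once.
\end{itemize}

The \emph{signature} of such a tent consists of the pair $(i,j)$, the sequence of $\theta$-colors of its vertices, and the sequence of labels of the arcs in its halves. There is a bounded number of signatures. Fix one of them, $\sigma$, and let $J_\sigma$ be the graph whose vertices are the ends of the tents with signature $\sigma$ and whose edges join the two ends of each such tent. We claim that $J_\sigma$ is a depth-$r$ minor of $G$.

Let $z$ be an internal vertex of a tent with signature $\sigma$. By ($*$), the color $\theta(z)$ determines the position of $z$ on every tent with signature $\sigma$ that contains it. In particular $z\notin V(J_\sigma)$. Moreover, $\sigma$ prescribes the label of the arc that leaves this position. So all these tents leave $z$ by the same arc. Let $\pi(z)$ be its head.

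Iterating $\pi$ from $z$ follows a half of a tent, and reaches a vertex of $J_\sigma$ within $r$ steps. For $x\in V(J_\sigma)$, let $B_x$ consist of $x$ and all internal vertices from which this iteration reaches $x$. The sets $B_x$ are disjoint, and every vertex of $B_x$ is at distance at most $r$ from $x$ in $G[B_x]$. If a tent with signature $\sigma$ has ends $x$ and $y$, then its middle edge joins $B_x$ and $B_y$. This proves the claim.

Thus each $J_\sigma$ has a proper $k$-coloring, which we extend arbitrarily to $V(G)$. Let $\phi_s(v)$ be the tuple of the colors of $v$ over all signatures $\sigma$. Then $\phi_s$ is as required, and $\phi_{2r+1}$ satisfies the lemma.
\end{proof}

Let $\phi$ be the coloring given by Lemma~\ref{lem:tents}.

\begin{lemma}\label{lem:clusters}
If $x\neq y$ and $G$ has an edge $pp'$ with $p\in C_x$ and $p'\in C_y$, then $\phi(x)\neq\phi(y)$.
\end{lemma}

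\begin{proof}
Take directed paths $P$ from $p$ to $x$ and $P'$ from $p'$ to $y$, each of length at most $r$. If they are disjoint, they form a tent together with $pp'$. Otherwise let $q$ be the last vertex of $P$ that lies on $P'$. The parts of $P$ and $P'$ that start at $q$ have only $q$ in common, so their union is a path from $x$ to $y$. Choosing one of its edges at $q$ as the middle edge makes it a tent. In both cases $x$ and $y$ are the ends of a tent.
\end{proof}

\subsection{Building the anchored coloring}\label{sec:anchored}
Let $R(v)$ be the set of vertices that can be reached from $v$ in at most $2r+1$ steps, where a step leads from a vertex $w$ to an element of $\WR_r[w]$. Then $|R(v)|\leq b^{2r+1}$, and $v$ is the largest element of $R(v)$. Coloring greedily in increasing order, we obtain a coloring $\beta$ with at most $b^{2r+1}$ colors such that $\beta(u)\neq\beta(v)$ for all $u\in R(v)\setminus\{v\}$. Define
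\[
\Sigma(v)=\{(j,\phi(w))\mid 0\leq j\leq r,\ w\in\WR_j[v]\}
\quad\text{and}\quad
\psi(v)=(\beta(v),\Sigma(v)).
\]
The coloring $\psi$ has a bounded number of colors, so the next lemma completes the proof of Theorem~\ref{thm:three}(2).

\begin{lemma}
The coloring $\psi$ is $(2r+1)$-anchored.
\end{lemma}

\begin{proof}
Let $u\neq v$, and let $P$ be a path of length at most $2r+1$ from $v$ to $u$ whose smallest vertex is $u$. Suppose that $\psi(u)=\psi(v)$. Let $v=w_0>w_1>\dots>w_m=u$ be the vertices of $P$ that are smaller than all the vertices before them. They cut $P$ into $m\leq2r+1$ segments. The internal vertices of the segment from $w_i$ to $w_{i+1}$ are larger than $w_i$.

If every segment has length at most $r$, then $w_{i+1}\in\WR_r[w_i]$ for all $i<m$. So $u\in R(v)$, contradicting $\beta(u)=\beta(v)$.

Hence some segment has length at least $r+1$. Let $w$ be its first vertex, and let $j$ be the length of $P$ from $v$ to $w$. Then $j\leq r$ and $w\in\WR_j[v]$. Since $\Sigma(u)=\Sigma(v)$, there is $w'\in\WR_j[u]$ with $\phi(w')=\phi(w)$. Note that $w'\leq u<w$.

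Follow $P$ from $w$ to $u$, and continue along a path witnessing $w'\in\WR_j[u]$. This is a walk from $w$ to $w'$ of length at most $(2r+1-j)+j=2r+1$, and $w'$ is its smallest vertex. Let $p$ and $p'$ be its vertices after $r$ and after $r+1$ edges. Up to $p$ the walk visits only $w$ and internal vertices of the long segment, so $p\in C_w$. At most $r$ edges remain after $p'$, so $p'\in C_{w'}$. Lemma~\ref{lem:clusters} now gives $\phi(w)\neq\phi(w')$, a contradiction.
\end{proof}

\subsection{From layerings to shallow minors}\label{sec:converse}
For the remaining part of Theorem~\ref{thm:three}, we show that some window of any layering retains a depth-$r$ minor of large chromatic number.

\begin{lemma}\label{lem:window}
Let $K\geq1$. If $G$ has a layering in which every window $W$ satisfies $\chi_r(W)\leq K$, then $\chi_r(G)\leq2\ell K^\ell$.
\end{lemma}

\begin{proof}
Let $(V_0,V_1,\dots)$ be the layering and let $H$ be a depth-$r$ minor of $G$. Identify each vertex $u$ of $H$ with the center of its branch set $B_u$. For each edge $uv$ of $H$, fix a path $P_{uv}$ from $u$ to $v$ that consists of a path of length at most $r$ in $G[B_u]$, an edge, and a path of length at most $r$ in $G[B_v]$.

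Let $H_i$ be the subgraph of $H$ induced by the centers in $V_i$, and let $uv\in E(H_i)$. Suppose that the lowest and the highest layers met by $P_{uv}$ are $V_{i-p}$ and $V_{i+q}$. Both ends of the path are in $V_i$, so $2(p+q)\leq2r+1$, that is, $p+q\leq r$. Hence $P_{uv}$ lies in the window that begins with $V_{i-p}$.

Partition the edges of $H_i$ according to the value of $p\in\{0,\dots,r\}$. Each non-empty part is the edge set of a depth-$r$ minor of a window on the vertex set $V(H_i)$. Indeed, as the branch set of $u$ we can take $u$ together with the vertices of $B_u$ on the paths of that part. So $H_i$ is a union of at most $\ell$ graphs that are $K$-colorable, and $\chi(H_i)\leq K^\ell$.

Finally, if an edge of $H$ joins $H_i$ and $H_{i'}$, then $|i-i'|\leq2r+1<2\ell$. Using one palette for each residue of $i$ modulo $2\ell$, we get $\chi(H)\leq2\ell K^\ell$.
\end{proof}

Let $h(t)=(2\ell)^{(\ell+1)^t}$. We prove by induction on $t$ that $\lay_\ell(G)\leq t$ implies $\chi_r(G)\leq h(t)$. If $t=0$, then $G$ has no vertices. Let $t\geq1$. Both parameters are maxima over components, so we may assume that $G$ is connected. If $G$ is complete, then $\chi_r(G)=|V(G)|\leq t\leq h(t)$. If $\lay_\ell(G-v)\leq t-1$ for some vertex $v$, then, as $v$ lies in at most one branch set, $\chi_r(G)\leq h(t-1)+1\leq h(t)$. Otherwise $G$ has a layering whose windows all have $\lay_\ell$ at most $t-1$. Then Lemma~\ref{lem:window} gives $\chi_r(G)\leq2\ell\,h(t-1)^\ell\leq h(t)$.

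This completes the proof of Theorem~\ref{thm:three}, and with it the proof of Theorem~\ref{thm:main}.

\subsection{Consequences}\label{sec:consequences}
Coloring greedily along an optimal order gives an $s$-anchored coloring with at most $\wcol_s(G)$ colors. So Theorem~\ref{thm:three}(1) implies~\eqref{eq:wcol}.

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
The forward implications follow from~\eqref{eq:wcol} together with (F1) and (F2). If every $\lay_\ell$ is bounded on $\calC$, then so is every $\chi_r$, by Theorem~\ref{thm:three}(3). Then every $\wcol_r$ is bounded by Lemma~\ref{lem:wcol}, and $\calC$ has bounded expansion by (F1).

Now suppose that $\calC$ is closed under taking subgraphs and is not nowhere dense. Take $p$ as in (F3) and let $\ell=2p+1$. A subdivision of $K_m$ with paths of length at most $p$ has diameter at most $2p$. So in any layering of any graph containing it, it lies in a single window. Deleting a vertex leaves such a subdivision of $K_{m-1}$. By induction on the number of vertices, every graph containing such a subdivision of $K_m$ has $\lay_\ell\geq m$. Hence $\calC$ contains graphs with $O(m^2)$ vertices and $\lay_\ell\geq m$, for every $m$.
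\end{proof}

It remains to check the example from the introduction. Replace every edge of $K_{n,n}$ by a path of length $2\ell-1$, color each vertex by its distance to one fixed side, and order the vertices so that the original ones come first. Two original vertices of the same color are at distance $2(2\ell-1)$. A path between two subdivision vertices of the same color contains an original vertex, which is smaller than both. So this is a $(2\ell-1)$-anchored coloring with $2\ell$ colors, and Theorem~\ref{thm:three}(1) gives $\lay_\ell\leq\ell(2\ell+3)$.

\section{Concluding Remarks}
Theorem~\ref{thm:main} determines when $\lay_\ell$ is bounded, but the functions involved are far apart. Each step in the proof of Lemma~\ref{lem:tents} costs an exponential, so our bound on $\lay_\ell$ in terms of $\chi_{\ell-1}$ is a tower whose height is linear in $\ell$. For $\ell=1$ the dependence is linear, and~\eqref{eq:wcol} is only quadratic in a weak coloring number. This suggests the following question.

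\begin{problem}
Is $\lay_\ell(G)$ bounded by a polynomial in $\chi_{\ell-1}(G)$ for every fixed $\ell$?
\end{problem}

For BFS layerings we have no characterization. Bounded $\chi_{\ell-1}$ is necessary for bounded $\bfs_\ell$, by Theorem~\ref{thm:main}, and it is not sufficient, by Proposition~\ref{prop:bfs}. The graphs in that proposition rely on long paths of exactly equal length, which minors of bounded depth do not detect.

\begin{problem}
For a fixed $\ell$, which classes closed under taking subgraphs have bounded $\bfs_\ell$?
\end{problem}

\end{document}
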